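# Real Linear Series and Castelnuovo's Numbers

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

When the Brill–Noether number is zero, a general curve of genus $g$ has finitely many linear series of dimension $r$ and degree $d$. Castelnuovo computed their number $\lambda$. On a real curve, the number of real series has the parity of $\lambda$, and Cools and Coppens asked which numbers occur. We study this problem beyond pencils, assuming that both the series and its residual have dimension at least two.

We show that parity is not the only restriction. If $d=g-1$, the number of real series is congruent to $\lambda$ modulo four, whatever the topological type of the curve. In particular, every real curve of genus nine has a real net of degree eight.

We then solve the problem for every odd degree and for genus nine, showing that there are no further restrictions. In the remaining cases we realize every admissible number above an explicit threshold.

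## 1. INTRODUCTION

A general canonical curve of genus four lies on a smooth quadric, whose two rulings cut out its two pencils of degree three. Castelnuovo [2] extended this count to all $g,r,d$ with $g=(r+1)(g-d+r)$. A general complex curve then carries
$$\lambda=g!\prod_{i=0}^{r}\frac{i!}{(g-d+r+i)!}$$
linear series of dimension $r$ and degree $d$.

Over the real numbers the answer depends on the curve. A real quadric may have two real rulings or none, and both cases occur in genus four [4, 10]. There are real curves on which all $\lambda$ pencils are real [3, 14]. Cools and Coppens [3] also constructed curves with fewer real pencils, and they posed the problem of determining which numbers of the same parity as $\lambda$ occur.

More is known for the Wronski map, which is related to this problem through the cuspidal rational curves of Eisenbud and Harris [6]. Sottile [17] found fibers with every point real. Eremenko and Gabrielov gave lower bounds in some cases [7] and real fibers with no real point in others [8]. Hein, Sottile, and Zelenko [11, 12] proved a congruence modulo four on the Grassmannian of half-dimensional subspaces. These results concern only a subfamily of the degenerate curves, and they do not determine the intermediate values.

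Throughout, we assume $r\ge2$ and $g-d+r\ge3$. Our first main result, Theorem 3.1, states that if $d=g-1$, then the number of real series on a general real curve is congruent to $\lambda$ modulo four.

Our second main result, Theorem 5.2, solves the problem for odd $d$. The numbers which occur are exactly
$$0,2,4,\dots,\lambda\quad\text{if } d\ne g-1,\qquad\qquad 0,4,8,\dots,\lambda\quad\text{if } d=g-1.$$
For even $d$ we settle genus nine. In the other cases of even degree our answer is incomplete: Theorem 5.1 realizes all admissible numbers from a threshold $D$ up to $\lambda$, and we do not decide those below $D$.

In Chapter 2 we relate real linear series to fibers of the Wronski map. In Chapter 3 we prove the congruence. In Chapter 4 we determine how the Wronski map branches in codimension one. In Chapter 5 we use this to realize the intermediate numbers.

## 2. LINEAR SERIES AND WRONSKIANS

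We recall what we need from Brill–Noether theory, transfer real counts from the Wronski map to smooth curves, and describe some fibers explicitly.

### 2.1 Preliminaries

Fix integers $a,b\ge3$, and set
$$n=a+b,\qquad g=ab,\qquad r=a-1,\qquad d=(a-1)(b+1).$$
These are exactly the triples $(g,r,d)$ under consideration. The degree $d$ is odd if and only if $a$ and $b$ are both even, and $d=g-1$ if and only if $a=b$. The number $\lambda$ counts the standard Young tableaux of the $a\times b$ rectangle.

For a curve $C$, let $W(C)\subset\operatorname{Pic}^d(C)$ be the scheme of line bundles with $h^0\ge a$. We use three standard facts [1, 9].

1. In a family of integral projective curves of arithmetic genus $g$, the schemes $W(C)$ form a locally determinantal subscheme of the relative Picard scheme. Each of its components has codimension at most $g$.
2. If $C$ is smooth and $W(C)$ is finite, then $W(C)$ has length $\lambda$. It is reduced at $L$ if and only if $h^0(L)=a$ and the Petri map $H^0(L)\otimes H^0(K\otimes L^{-1})\to H^0(K)$ is bijective.
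3. The scheme $W(C)$ is finite and reduced on a dense Zariski open subset of the moduli space.

**Definition 2.1.** A smooth curve $C$ is *general* if $W(C)$ consists of $\lambda$ distinct points. If $C$ is also real, $N(C)$ denotes the number of these points fixed by complex conjugation.

A conjugation-invariant linear series is a real form of $\mathbb P^r$. It is the standard form, and so contains real divisors, if $C$ has a real point or if $r$ is even.

### 2.2 The Wronski Map

Let $\mathrm{Gr}$ be the Grassmannian of $a$-dimensional spaces of polynomials of degree less than $n$. Let $p_\mu$ be its Plücker coordinates in the basis $t^i/i!$, indexed by partitions $\mu$ in the rectangle. Write $H_\mu$ for the product of the hook lengths of $\mu$. The Wronskian of $U\in\mathrm{Gr}$ is
$$\operatorname{Wr}(U)=\sum_{k=0}^g h_kt^k,\qquad h_k=\sum_{|\mu|=k}\frac{p_\mu}{H_\mu}.\tag{2.1}$$
It is never zero. Thus $\operatorname{Wr}:\mathrm{Gr}\to\mathbb P^g$ is a finite linear projection of degree $\lambda$.

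Let $\Omega_\gamma$ be the Schubert variety defined by $p_\mu=0$ for $\mu\not\supseteq\gamma$. The Wronski map sends it onto the projective space of multiples of $t^{|\gamma|}$. The degree of this restriction is the number of standard tableaux on the rectangle with $\gamma$ removed.

If $k$ polynomials have distinct vanishing orders $e_1,\dots,e_k$ at a point, their Wronskian has order $\sum e_i-\binom k2$ there. We use this repeatedly.

### 2.3 Cuspidal Curves

The following is a real form of the degeneration in [6].

**Proposition 2.2.** *Let $h$ be a real square-free polynomial of degree $g$. Suppose $\operatorname{Wr}^{-1}(h)$ has $\lambda$ distinct points, of which $m$ are real. Then there is a general real curve $C$ with real points and $N(C)=m$.*

*Proof.* Let $X$ be the real rational curve with an ordinary cusp at each root of $h$. A line bundle $L$ of degree $d$ on $X$ is given by a constant $c_z$ for each root $z$. Its sections are the polynomials $f$ of degree at most $d$ with $f'(z)=c_zf(z)$ for all $z$.

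Let $V\subset H^0(L)$ have dimension $a$. No element of $V$ has order exactly one at a cusp, so $h^{a-1}$ divides $\operatorname{Wr}(V)$. On the other hand,
$$\deg\operatorname{Wr}(V)\le a(d+1-a)=(a-1)g.$$
Hence $\operatorname{Wr}(V)=h^{a-1}$ up to a scalar, and $V$ has orders $0,2,\dots,a$ at every cusp. It follows that $V$ determines $L$. It also follows that $V=H^0(L)$, since otherwise we could choose $V$ to vanish at a cusp. Wronski maps are finite, so $W(X)$ is finite.

For $U\in\operatorname{Wr}^{-1}(h)$, let $U^\dagger$ be the span of the Wronskians of $a-1$ elements of $U$. These have degree at most $d$. At a root of $h$, the orders of $U$ are $0,\dots,a-2,a$, so those of $U^\dagger$ are $0,2,\dots,a$. Thus $U^\dagger=H^0(L)$ for a unique $L\in W(X)$.

The spaces $U$ and $U^\dagger$ parametrize dual curves, and $U$ has no base point. By biduality, $U^\dagger$ determines $U$. We obtain $\lambda$ distinct points of $W(X)$, exactly $m$ of which are real.

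Since $X$ has planar singularities, its versal deformation has a smooth real base in which the general curves form a dense Zariski open set. There are therefore general real fibers $C$ arbitrarily close to $X$. They have real points because $X$ has smooth real points.

Choose small disjoint neighborhoods of our $\lambda$ points in the relative Picard scheme, compatibly with conjugation. Each point is isolated in $W(X)$. By fact (1), each neighborhood meets $W(C)$ when $C$ is close to $X$. Since $W(C)$ has $\lambda$ points, each neighborhood contains exactly one. That point is real if and only if the original point is real. ∎

### 2.4 Fibers Indexed by Tableaux

The description in this section, including the monodromy, is essentially due to Purbhoo [16]. Its use for nonreal roots appears in work of Levinson and Purbhoo [13]. We give a proof in the form we need.

Fix a partition $\gamma$, and put $c=|\gamma|$. A *tableau* is a word listing the boxes of the rectangle outside $\gamma$, such that $\gamma$ together with any initial segment is a partition. The *distance* between boxes $(i,j)$ and $(i',j')$ is $|(j-i)-(j'-i')|$. Two consecutive letters either share an edge and have distance one, or may be exchanged and have distance at least two.

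**Definition 2.3.** For $m\ge2$, the involution $s_{j,m}$ exchanges the letters in positions $j$ and $j+1$ of a tableau if their distance is $m$. Otherwise it fixes the tableau.

Suppose $h=\sum_{k=c}^g h_kt^k$ has no zero coefficient. On $\Omega_\gamma\cap\operatorname{Wr}^{-1}(h)$, scale the Plücker coordinates so that (2.1) holds, and set
$$x_\mu=\frac{p_\mu}{H_\mu h_{|\mu|}},\qquad q_k=\frac{h_{k-1}h_{k+1}}{h_k^2}\quad(c<k<g).$$
Then
$$\sum_{|\mu|=k}x_\mu=1\qquad(c\le k\le g).\tag{2.2}$$

The Grassmannian is defined by the straightening relations [5]. For incomparable $\mu,\nu$, these express $p_\mu p_\nu$ as a combination of products $p_\alpha p_\beta$ with
$$\alpha\subseteq\mu\cap\nu,\qquad\beta\supseteq\mu\cup\nu,\qquad|\alpha|+|\beta|=|\mu|+|\nu|.$$
In our coordinates they become
$$x_\mu x_\nu=\sum c_{\alpha\beta}\,M_{\alpha\beta}(q)\,x_\alpha x_\beta,\tag{2.3}$$
where $c_{\alpha\beta}\in\mathbb Q$, and $M_{\alpha\beta}$ is a monomial divisible by every $q_k$ with $|\alpha|<k<|\beta|$. The system (2.2)–(2.3) makes sense for all $q$, including those with zero entries.

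**Proposition 2.4.** *Let $J\subset\{c+1,\dots,g-1\}$ contain no two consecutive integers. Suppose $q^*$ is supported on $J$, and $4(1-m^{-2})q_k^*\ne1$ for all $k$ and all $m\ge2$.*

1. *For $q$ near $q^*$, the solutions are distinct holomorphic functions of $q$, equal in number to the tableaux.*
2. *At $q=0$, the solutions are the indicator vectors of the chains of partitions given by the tableaux. Each $s_{j,m}$ is the monodromy of a loop based at $0$.*
3. *If $q_k^*=1$ for all $k\in J$, then for real $q$ near $q^*$ the number of real solutions is the number of tableaux whose letters in positions $k-c$ and $k-c+1$ share an edge for every $k\in J$.*

*Proof.* At $q^*$, the right side of (2.3) vanishes unless $|\mu|=|\nu|=k\in J$ and $\alpha=\mu\cap\nu$ has size $k-1$. In that case $\beta=\mu\cup\nu$ is obtained from $\alpha$ by adding two boxes at some distance $m\ge2$.

The three-term Plücker relation contains $p_\alpha p_\beta$ with coefficient one. All hook lengths cancel in $H_\alpha H_\beta/(H_\mu H_\nu)$ except those of one box, which contributes $(m-1)(m+1)/m^2$. So (2.3) reads
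$$x_\mu x_\nu=(1-m^{-2})\,q_k^*\,x_\alpha x_\beta.$$

Consequently a solution has exactly one nonzero coordinate, equal to one, in each rank outside $J$, and the corresponding partitions form a chain. In a rank $k\in J$, it is supported on the partitions between the neighboring members $\alpha\subset\beta$ of this chain. If $\beta/\alpha$ is a domino, there is one such partition and its coordinate is one. Otherwise there are two, and
$$x_\mu+x_\nu=1,\qquad x_\mu x_\nu=(1-m^{-2})q_k^*.\tag{2.4}$$
The discriminant $1-4(1-m^{-2})q_k^*$ is nonzero. Thus there are as many solutions as tableaux.

The Jacobian has full column rank at each solution. Indeed, a partition $\nu$ incomparable with a member $\mu$ of the chain gives the relation $x_\mu x_\nu=0$, which forces $dx_\nu=0$. The remaining variables are controlled by (2.2) and (2.4).

Solutions stay bounded when $q$ does. Otherwise a limit would give a nonzero solution of (2.3) with every rank sum zero. Choose $\mu$ of least size with $x_\mu\ne0$. Then (2.3) forces the other coordinates of that rank to vanish, a contradiction.

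For $q$ near $q^*$, every solution is therefore near a solution at $q^*$, with at most one near each. For general $q$, the number of solutions is the degree of $\operatorname{Wr}|_{\Omega_\gamma}$, so there is exactly one near each. The implicit function theorem, applied to a square subsystem, now gives (1).

For (2), vary only $q_{j+c}$, along a loop enclosing $1/(4(1-m^{-2}))$ and no other branch point of (2.4). For (3), note that the discriminant is negative when $q_k^*=1$. ∎

**Definition 2.5.** Let $D$ be the number of standard tableaux of the full rectangle in which $k$ and $k+1$ occupy boxes sharing an edge, for every even $k<g$.

**Corollary 2.6.** *The Wronski map has real regular values with $\lambda$ real preimages, and real regular values with $D$ real preimages. If $d$ is odd, then $D=0$.*

*Proof.* Take $\gamma=\emptyset$ in Proposition 2.4, with $J$ empty or with $J$ the set of positive even integers less than $g$.

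If $d$ is odd, then $a$ and $b$ are even. A tableau counted by $D$ would give a domino tiling of the rectangle with two opposite corners removed. These corners have the same checkerboard color, so no such tiling exists. ∎

The existence of fibers with $\lambda$ real points is due to Sottile [17], and of those with none to Eremenko and Gabrielov [8].

## 3. A CONGRUENCE FOR REAL CURVES

In this chapter $a=b$, so $d=g-1$. Serre duality gives an involution $\iota(L)=K\otimes L^{-1}$ of $W(C)$ which commutes with conjugation.

For Wronski maps, Hein, Sottile, and Zelenko [11, 12] obtained a congruence modulo four from a second involution whose fixed points lie over a set of codimension two. We apply that principle to $\iota$. Their argument follows real paths, whereas real curves of different topological types cannot be joined by a path of smooth real curves. We compare them through a double cover of the complex moduli space.

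### 3.1 The Residual Involution

We use two published facts. The curves having a theta characteristic with $h^0\ge3$ form a subset of codimension at least two in the moduli space [18]. The mapping class group of genus at least three has trivial abelianization [15].

**Theorem 3.1.** *If $d=g-1$, then every general real curve $C$ satisfies $N(C)\equiv\lambda\pmod 4$.*

*Proof.* On a general curve, $\iota$ has no fixed point in $W(C)$. The Petri map at a fixed point would kill the tensors $s\otimes s'-s'\otimes s$.

A *selection* is a choice of one point from each orbit of $\iota$. Call two selections equivalent if they differ on an even number of orbits. There are two equivalence classes. They form a double cover of the connected open set $\mathcal U$ of general curves in Teichmüller space.

We claim that this cover is trivial. Teichmüller space is simply connected, so it suffices to consider a small loop around a general point $C_0$ of a divisor in the complement of $\mathcal U$. We may assume that $C_0$ has no theta characteristic with $h^0\ge3$.

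Let $\sigma$ be the monodromy on $W(C)$ of this loop, which bounds a small transverse disc. It commutes with $\iota$. Suppose some cycle of $\sigma$ contains both $L$ and $\iota L$. The corresponding connected cover of the punctured disc is then stable under $\iota$. Since the family of schemes $W$ is proper, this cover has a unique limit $L_0\in W(C_0)$, which must satisfy $\iota L_0=L_0$. This is a theta characteristic with $h^0\ge a\ge3$, a contradiction.

Thus $\iota$ permutes the cycles of $\sigma$ freely. Choosing one cycle from each pair gives a $\sigma$-invariant selection. So $\sigma$ fixes both classes, proving the claim.

The mapping class group permutes the two components of the cover. This action is trivial because the abelianization is trivial. We can therefore label the two classes on every general curve, continuously in families and invariantly under isomorphisms.

Conjugation sends selections on $C$ to selections on $\overline C$. Since $\mathcal U$ is connected, it either preserves the labels for all general curves or reverses them for all general curves. By Proposition 2.2 and Corollary 2.6, there is a general real curve on which every series is real. Hence conjugation preserves the labels.

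Now let $C$ be any general real curve. The group generated by $\iota$ and conjugation has three kinds of orbits on $W(C)$:

- pairs of real points,
- pairs with $\overline L=\iota L$, and
- sets of four points.

Let $u$ and $v$ be the numbers of orbits of the second and third kinds. Choose a selection which is conjugation-invariant on the orbits of the first and third kinds. It differs from its conjugate on exactly $u$ pairs, so $u$ is even. The theorem follows from $\lambda=N(C)+2u+4v$. ∎

### 3.2 Curves of Genus Nine

For $a=b=3$ we have $(g,r,d)=(9,2,8)$ and $\lambda=42$. Parity alone does not force a real series.

**Corollary 3.2.** *Every general real curve of genus nine has at least two real nets of degree eight. Every smooth real curve of genus nine, with or without real points, has a real effective divisor of degree eight with $h^0\ge3$.*

*Proof.* The first statement follows from $42\equiv2\pmod4$. Since $r=2$ is even, these nets contain real divisors.

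Any smooth real curve is a limit of general real curves in its versal deformation. Real effective divisors of degree eight on those curves have a convergent subsequence. Its limit is real, and the condition $h^0\ge3$ is closed. ∎

## 4. BRANCHING OF THE WRONSKI MAP

To pass between the two counts in Corollary 2.6 without skipping values, we must bound the number of points which can become nonreal at once. Set
$$\varepsilon=1\ \text{ if } a\ne b,\qquad\qquad\varepsilon=2\ \text{ if } a=b.$$
We show that a general critical fiber has at most $\varepsilon$ critical points, each of multiplicity two.

### 4.1 The Ramification Divisor

Let $R\subset\mathrm{Gr}$ be the divisor of the Jacobian determinant of $\operatorname{Wr}$. For distinct numbers $z_i\in\mathbb C$, write $F_i=(t-z_i)^{n-1}$.

**Proposition 4.1.** *Let $G\subset\mathrm{Gr}$ consist of the spaces containing $F_1,\dots,F_k$, where $k<a$. Let $P\subset\mathbb P^g$ consist of the multiples of $\prod_i(t-z_i)^b$. Suppose $U\in G$ and $\operatorname{Wr}(U)$ has order exactly $b$ at each $z_i$. Then near $U$, the Jacobian determinant of $\operatorname{Wr}$ restricts on $G$ to a unit times that of $\operatorname{Wr}|_G:G\to P$.*

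*Proof.* Both $G$ and $P$ have dimension $(a-k)b$. It suffices to show that the induced map on normal spaces is injective at $U$.

Let $\xi\in\operatorname{Hom}(U,\mathbb C[t]_{<n}/U)$ be a tangent vector not tangent to $G$. Then $\xi(F_i)\ne0$ for some $i$. The space $U$ has a basis $f_1,\dots,f_{a-1},F_i$ with orders $0,\dots,a-2,n-1$ at $z_i$. We may therefore represent $\xi(F_i)$ by a polynomial of order between $a-1$ and $n-2$.

In the derivative of the Wronskian along $\xi$, the term $\operatorname{Wr}(f_1,\dots,f_{a-1},\xi(F_i))$ has order less than $b$. Every other term involves $F_i$ and has order at least $b$. So this derivative is not tangent to $P$. ∎

**Proposition 4.2.** *The divisor $R$ is irreducible.*

*Proof.* Let $\Lambda\cong\mathbb P^b$ consist of the spaces containing $F_1,\dots,F_{a-1}$. On $\Lambda$ we have
$$\operatorname{Wr}(U)=e(t)\prod_{i=1}^{a-1}(t-z_i)^b,\qquad\deg e\le b,$$
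and $U\mapsto e$ is a linear isomorphism. By Proposition 4.1, $U\notin R$ unless $e$ vanishes at some $z_i$.

Call $U$ *special* if $e$ has a simple root at $z_1$ and no root at the other $z_i$. We claim that every special $U$ is a smooth point of $R$.

Write $F$ for the list $F_2,\dots,F_{a-1}$, and define
$$\partial f=\frac{\operatorname{Wr}(F,f)}{\prod_{i\ge2}(t-z_i)^{b+1}}.$$
This identifies $\mathbb C[t]_{<n}/\langle F\rangle$ with the polynomials of degree at most $b+1$. Comparing orders and degrees shows that $\operatorname{Wr}(F)$ is a scalar multiple of $\prod_{i\ge2}(t-z_i)^{b+2}$. Jacobi's identity
$$\operatorname{Wr}\big(\operatorname{Wr}(F,f_1),\operatorname{Wr}(F,f_2)\big)=\operatorname{Wr}(F)\operatorname{Wr}(F,f_1,f_2)$$
then gives, up to a scalar,
$$\operatorname{Wr}(F,f_1,f_2)=\operatorname{Wr}(\partial f_1,\partial f_2)\prod_{i\ge2}(t-z_i)^b.$$

By Proposition 4.1, it is enough to prove the claim for the Wronski map of pencils of degree $b+1$. After translating $z_1$ to $0$, the pencil in question is $\langle f,t^{b+1}\rangle$, where $f$ has order one at $0$. Use the chart
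$$\Big\langle\, t+\sum\alpha_it^i,\ \ t^{b+1}+\sum\beta_it^i\,\Big\rangle,\qquad i\in\{0,2,3,\dots,b\}.$$
The two lowest coefficients of the Wronskian are
$$h_0=-\beta_0,\qquad h_1=2(\alpha_0\beta_2-\alpha_2\beta_0).$$
At our pencil, $\alpha_0$ and all $\beta_i$ vanish. Hence $dh_1=2\alpha_2\,dh_0$, and the pencil is a critical point.

Rescaling $t$ preserves the ramification divisor and moves our pencil arbitrarily close to the origin $\langle t,t^{b+1}\rangle$ of the chart. It remains to prove smoothness there.

At the origin the Wronskian is $bt^{b+1}$. The directions $\alpha_i$ and $\beta_i$ map to nonzero multiples of $t^{b+i}$ and $t^i$. Thus the differential has corank one. Its cokernel is the coefficient of $t$, and its kernel is spanned by a combination $\xi$ of the directions $\alpha_0$ and $\beta_b$ with both coefficients nonzero.

The linear term of the Jacobian determinant is therefore a nonzero multiple of $\xi h_1$. Since $b\ge3$, this is a nonzero multiple of $\beta_2$. This proves the claim.

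The data $(z_1,\dots,z_{a-1},e)$ defining special points form an irreducible variety. Since special points are smooth on $R$, they all lie on one component of $R$ and on no other.

A general line in $\Lambda$ meets $R$ only in points which are special after relabeling the $z_i$. Every component of $R$ meets this line, because every nonzero effective divisor on $\mathrm{Gr}$ is ample. Thus $R$ has one component. ∎

### 4.2 Separating Tableaux

Take $\gamma=(2,1)$ in Section 2.4. Write $T\sim T'$ if the coordinate $x_{(2,2)}$ has the same germ at $q=0$ on the solutions indexed by $T$ and $T'$. This equivalence relation has two properties.

- It is preserved by every $s_{j,m}$, by analytic continuation.
- If $T\sim T'$, then both or neither begin with the box $(2,2)$, by evaluation at $q=0$.

**Proposition 4.3.** *Each equivalence class has at most $\varepsilon$ elements.*

*Proof.* Let $y,z$ be distinct addable boxes of a partition $\alpha\supseteq\gamma$. Call $(\alpha;y,z)$ *bad* if
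$$AyzB\sim AzyB$$
for some words $A,B$, where $A$ lists $\alpha/\gamma$. The relation then holds for all admissible $A,B$, since any two tableaux of a given shape are connected by exchanges of consecutive letters.

We show that nothing is bad. If $(\alpha;y,z)$ is bad, then the following rules hold.

(i) Let $x\notin\gamma$ be a removable box of $\alpha$, with $\operatorname{dist}(x,z)\ge2$ and $\operatorname{dist}(x,z)\ne\operatorname{dist}(x,y)$. Then $(\alpha-x;x,z)$ is bad. Indeed, one move fixes $xyz$ and sends $xzy$ to $zxy$.

(ii) Let $x\notin\gamma$ be a removable box of $\alpha$, with $\operatorname{dist}(x,y)=\operatorname{dist}(x,z)\ge2$. Then $(\alpha-x;y,z)$ is bad. Indeed, two moves send $xyz\sim xzy$ to $yzx\sim zyx$.

(iii) Let $u$ be an addable box of $\alpha+y+z$, with $\operatorname{dist}(z,u)\ge2$ and $\operatorname{dist}(z,u)\ne\operatorname{dist}(y,u)$. Then $(\alpha+y;z,u)$ is bad. Indeed, one move fixes $zyu$ and sends $yzu$ to $yuz$.

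Suppose $\alpha\ne\gamma$. Then some removable box of $\alpha$ outside $\gamma$ fails to be adjacent to both $y$ and $z$. To see this, suppose $(i,j)\notin\gamma$ is a removable box adjacent to both. Then $\{y,z\}=\{(i,j+1),(i+1,j)\}$ and $i+j\ge4$. At least one of $(i-1,j+1)$ and $(i+1,j-1)$ has positive coordinates, and it belongs to $\alpha/\gamma$. Any removable box weakly southeast of it has the required property.

Rules (i) and (ii), with $y$ and $z$ exchanged if necessary, now reduce $\alpha$ to $\gamma$. The addable boxes of $\gamma$ are
$$x=(2,2),\qquad y=(1,3),\qquad z=(3,1).$$
A bad triple at $\gamma$ cannot involve $x$, so it must be $(\gamma;y,z)$. Reversing the two moves in (ii) shows that $(\gamma+x;y,z)$ is bad.

Put $u=(2,3)$. Applying (iii) once and (i) twice shows that
$$(\gamma+x+y;z,u),\qquad(\gamma+y;x,z),\qquad(\gamma;y,x)$$
are bad in turn. The last is impossible. Hence nothing is bad.

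Now suppose $T\sim T'$. Their letters in positions $j,j+1$ must have the same distance, for every $j$. Otherwise some $s_{j,m}$ would move exactly one of the two tableaux, producing a bad triple.

Let $\pi$ send the $j$th letter of $T$ to the $j$th letter of $T'$. Every sequence of moves exchanges the same positions in both words. Thus $\pi$ sends every tableau to a tableau. A finite poset is determined by its linear extensions, so $\pi$ is an automorphism of the poset of boxes outside $\gamma$.

The boxes covered by exactly one other box form two chains, of lengths $a-1$ and $b-1$, in the last column and the last row. Each box is determined by the members of these chains weakly above it in the poset. So $\pi$ is the identity, or $a=b$ and $\pi$ is transposition. ∎

### 4.3 Fibers over a Triple Root

A *fold* is a point at which a holomorphic map has the local form $(w,v)\mapsto(w^2,v)$.

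**Theorem 4.4.** *There is a closed subvariety $Z\subset\mathbb P^g$ of codimension at least two such that every fiber of $\operatorname{Wr}$ outside $Z$ contains at most $\varepsilon$ critical points, each of multiplicity two.*

*Proof.* Let $h$ be a general multiple of $t^3$. Its preimages lie in the open cells of $\Omega_{(3)}$, $\Omega_{(1,1,1)}$, and $\Omega_{(2,1)}$. By generic smoothness, the restriction of $\operatorname{Wr}$ to each cell is unramified at these points. So the image of the differential always contains all multiples of $t^3$.

The points of the first two kinds are not critical. For $(3)$, the orders at $0$ are $0,\dots,a-2,a+2$, and we perturb the last basis element by $t^{a-1}$, $t^a$, or $t^{a+1}$. For $(1,1,1)$, the orders are $0,\dots,a$ with $a-3$ omitted, and we perturb one of the last three basis elements by $t^{a-3}$. In both cases we obtain variations of the Wronskian of orders $0$, $1$, and $2$.

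Let $U$ be a point of the third kind, and normalize $h_3=1$. The coordinates $p_\emptyset,p_{(2)},p_{(1,1)}$ cut out its cell transversally. Together with $h_4,\dots,h_g$, they are local coordinates on $\mathrm{Gr}$. We have
$$h_0=p_\emptyset,\qquad h_1=p_{(1)},\qquad h_2=\tfrac12\big(p_{(2)}+p_{(1,1)}\big).$$
Put $w=\frac12(p_{(2)}-p_{(1,1)})$. The Plücker relation
$$p_{(1)}p_{(2,1)}=p_\emptyset p_{(2,2)}+p_{(2)}p_{(1,1)}$$
becomes
$$h_1=\frac{p_{(2,2)}}{p_{(2,1)}}\,h_0+\frac{h_2^2-w^2}{p_{(2,1)}}.$$

At $U$ we have $h_0=h_2=w=0$. In the coordinates $w,h_0,h_2,h_4,\dots,h_g$, the first derivative of $h_1$ with respect to $w$ vanishes at $U$ and the second does not. Thus $U$ is a fold. The nearby critical points map onto a smooth hypersurface germ with tangent hyperplane
$$dh_1=\frac{p_{(2,2)}(U)}{p_{(2,1)}(U)}\,dh_0.$$

The coefficient in this equation is $x_{(2,2)}(U)$ times a nonzero factor depending only on $h$. By Proposition 4.3, we may choose $h$ so that at most $\varepsilon$ of its folds give the same tangent hyperplane. A general point of one of these hypersurface germs then has at most $\varepsilon$ critical preimages, all folds.

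The branch divisor $\operatorname{Wr}(R)$ is irreducible by Proposition 4.2. The property in the statement is constructible, and it holds on a nonempty Euclidean open subset of this divisor. It therefore holds outside a proper closed subvariety $Z$ of the divisor. ∎

## 5. NUMBERS OF REAL LINEAR SERIES

Call an integer *admissible* if it lies between $0$ and $\lambda$ and is congruent to $\lambda$ modulo $2\varepsilon$. By parity and Theorem 3.1, $N(C)$ is admissible for every general real curve $C$.

**Theorem 5.1.** *Every admissible integer $m\ge D$ equals $N(C)$ for some general real curve $C$ with real points.*

*Proof.* By Corollary 2.6, there are nonempty open sets of real regular values having $\lambda$ and $D$ real preimages, respectively. Join general points of these sets by a real segment. Since $Z$ has codimension at least two, we may assume that the segment avoids $Z$. It meets the branch divisor in finitely many points, and all but finitely many of its polynomials are square-free of degree $g$.

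The number of real preimages is constant between branch points. By Proposition 2.2, each number so obtained is $N(C)$ for a general real curve with real points. In particular, it is admissible.

At a branch point, the unramified preimages remain real or remain nonreal. By Theorem 4.4, at most $2\varepsilon$ nearby preimages converge to critical points. The count therefore changes by $0$ or $\pm2\varepsilon$. In passing from $\lambda$ to $D$, it takes every admissible value between them. ∎

**Theorem 5.2.** *Suppose $g=(r+1)(g-d+r)$, with $r\ge2$, $g-d+r\ge3$, and $d$ odd. The numbers of real linear series of dimension $r$ and degree $d$ on general real curves of genus $g$ are exactly*
$$0,2,4,\dots,\lambda\quad\text{if } d\ne g-1,\qquad\qquad0,4,8,\dots,\lambda\quad\text{if } d=g-1.$$
*Each occurs on a curve with real points.*

*Proof.* By Corollary 2.6, $D=0$. This value is attained by Proposition 2.2, so it is admissible, and $2\varepsilon$ divides $\lambda$. Now apply Theorem 5.1. ∎

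**Example 5.3.** A general curve of genus $16$ has $24024$ series of dimension three and degree $15$. The possible numbers of real series are exactly the multiples of four from $0$ to $24024$. In genus $24$, for dimension three and degree $21$, every even number from $0$ to $140229804$ occurs.

**Corollary 5.4.** *The numbers of real nets of degree eight on general real curves of genus nine are exactly $2,6,10,\dots,42$.*

*Proof.* These are the admissible numbers, and $D=6$, so only $2$ remains to be realized. Hein's symbolic computations [11, Chapter 3] give real fibers of the Wronski map for $a=b=3$, over nine distinct roots, with $42$ distinct points of which exactly two are real. After a real change of coordinate moving the roots away from infinity, Proposition 2.2 applies. ∎

**Example 5.5.** For nets of degree $10$ in genus $12$, we have $\lambda=462$ and $D=10$. Every even number from $10$ to $462$ occurs. For nets of degree $12$ in genus $15$, we have $\lambda=6006$ and $D=70$.

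## 6. SUMMARY

In Chapter 3 we proved that Serre duality fixes the number of real series modulo four when $d=g-1$, for real curves of every topological type. This forces real nets of degree eight in genus nine.

In Chapter 4 we showed that a general critical fiber of the Wronski map has one double point, or at most two when $a=b$. In Chapter 5 we deduced that every admissible number between $D$ and $\lambda$ occurs on a smooth real curve. For $r\ge2$ and $g-d+r\ge3$, this determines all possible counts in odd degree. With one cited computation, it also determines them in genus nine.

For the other even degrees, the admissible numbers below $D$ remain open. When $a+b$ is odd, every real fiber of the Wronski map has a real point [7]. A curve with no real series in that case would have to come from a different construction.
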